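\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Particle schemes for the PME in any dimension]{The Aronson--B\'enilan estimate and optimal error bounds for Lagrangian particle discretizations of the Porous Medium Equation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two particle schemes for the porous medium equation in $\R^d$. Both recover the pressure from the particles by maximizing the dual form of the internal energy under one-sided bounds on second derivatives. They use no mollifier and no reference mesh, and their only parameter $k$ need not depend on the number $N$ of particles. The first is a nearest neighbor scheme. The second obeys the Aronson--B\'enilan estimate with the sharp constant for every $N$. If the exact pressure is semiconvex, which allows for free boundaries, the Wasserstein error of either scheme stays below a fixed multiple of the initial sampling error. For compactly supported data this gives the optimal rate $N^{-1/d}$ when $d\ge3$, and the same rate up to a logarithm when $d=2$. Letting $k$ grow, we also prove convergence without any regularity assumption on the solution.
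\end{abstract}

\maketitle

\section{Introduction}

The porous medium equation
\begin{equation}\label{eq:PME}
\partial_t\rho=\Delta\rho^m,\qquad m>1,\quad x\in\R^d,
\end{equation}
is the basic model for a density that spreads under its own pressure, be it a gas in a porous rock or a population that avoids crowding. Its solutions propagate with finite speed and are in general only H\"older continuous at the edge of their support. We refer to \cite{Vazquez} for the theory, and to \cite{Otto,AGS} for its interpretation as a Wasserstein gradient flow.

In terms of the pressure $p=\frac{m}{m-1}\rho^{m-1}$, equation \eqref{eq:PME} says that mass is transported with velocity $-\nabla p$. A \emph{deterministic particle approximation} imitates this with $N$ points of mass $1/N$. The whole difficulty is to define a pressure from finitely many points.

The blob method does so by convolution at a scale $\varepsilon$ \cite{Oelschlaeger,LMG,CCP,CEW}. It works in any dimension, but $\varepsilon$ has to be large compared with the distance $N^{-1/d}$ between particles, and the accuracy is limited by $\varepsilon$. For $m\ge2$ and particles with a small noise, the whole range $N\varepsilon^d\to\infty$ was recently covered by Kim and Park \cite{KP}, who reach general data through suitably prepared initial conditions.

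On the line no such scale is needed. One orders the particles, sets $R_i=1/(N(x_i-x_{i-1}))$, and solves the \emph{nearest neighbor} system
\begin{equation}\label{eq:1d}
\dot x_i=-N\big(R_{i+1}^m-R_i^m\big),
\end{equation}
see \cite{Russo,GT,MO}, and \cite{MS} for related systems. In higher dimensions, intervals have been replaced by Laguerre cells, obtained from a Moreau--Yosida regularization of the energy with a small parameter $\varepsilon$. This was proposed in \cite{LMSS}, where convergence for $d\ge2$ is conditional on an unproved bound. For smooth solutions, the estimates of \cite{GMN,Natale} give an error of order $N^{-1/(2d)}$ at best, the square root of the sampling error.

One also wants a scheme to share the regularizing effects of \eqref{eq:PME}. The main one is the estimate of Aronson and B\'enilan \cite{AB},
\begin{equation}\label{eq:AB}
\Delta p\ge-\frac{\kappa}{t},\qquad \kappa=d\beta,\qquad \beta=\frac1{d(m-1)+2},
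\end{equation}
which is an equality inside the support of the self-similar Barenblatt solution. It governs the decay $t^{-\kappa}$ of the density and the growth $t^\beta$ of the support. Di Francesco and Matthes \cite{DFM} proved that \eqref{eq:1d} satisfies a discrete form of \eqref{eq:AB}. They deduced both properties uniformly in $N$, and convergence for $L^1$ data. Their proof rests on a closed scalar equation for the $R_i$, which has no analog for $d\ge2$. For the time discrete JKO scheme, an estimate of this type is proved in \cite{Coudreuse} for $d\le2$.

\medskip
Our goal is to carry the program of \cite{DFM} to every dimension, with error bounds of optimal order. To this end we reverse the role of \eqref{eq:AB}: we use one-sided bounds on the second derivatives of the pressure to \emph{define} the scheme. Such bounds are strong enough to assign a finite pressure to Dirac masses, and they do not affect exact solutions that already satisfy them. Particle systems and these exact solutions then solve one and the same stable evolution equation, so there is no consistency error. We know of no earlier particle scheme for \eqref{eq:PME} in dimension $d\ge2$ that satisfies \eqref{eq:AB} for every $N$, or that attains the order of the sampling error.

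The result has limits. Unlike in \cite{DFM}, inequality \eqref{eq:AB} holds by construction. What has to be proved is that imposing it yields a well-posed and convergent scheme. The pressure is implicit, being the solution of a concave maximization problem, which is finite dimensional only for the first of our two schemes. Finally, when the exact pressure is not semiconvex we obtain no rate, and for the second scheme we then need prepared initial particles.

The closest construction is that of \cite{LMSS,GMN}. There too the pressure is a maximum of paraboloids, but their vertices are tied to the particles and their curvature $1/\varepsilon$ must diverge. Here the vertices are free. Our reconstruction is related to projections in convex and subharmonic order \cite{ACJ,KR}, and the stability estimate is an instance of total dissipativity in the sense of \cite{CSS}. The entropy estimate of Section \ref{sec:convergence} adapts ideas of \cite{LMG,MMS}.

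The material is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} motivates and defines the schemes, and states Theorems \ref{thm:AB}--\ref{thm:conv}.
\item Section \ref{sec:wp} contains the stability estimate and the proof of Theorem \ref{thm:AB}.
\item Section \ref{sec:nn} establishes the nearest neighbor structure (Theorem \ref{thm:nn}).
\item Section \ref{sec:decay} treats the $L^\infty$ decay and the growth of the support (Theorem \ref{thm:decay}).
\item Section \ref{sec:error} proves the error estimate (Theorem \ref{thm:error}).
\item Section \ref{sec:convergence} proves convergence for general data (Theorem \ref{thm:conv}).
\end{itemize}

Quantities that belong to an $N$-particle solution carry the superscript $(N)$, which we often drop in proofs. Densities are identified with measures. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d$ and $m$.

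\section{Preliminary concepts and statement of the main results}\label{sec:prelim}

\subsection{Probability measures, pressure, exact solutions}

We write $\cP$ for the probability measures on $\R^d$, $M_2(\mu)=\int|x|^2\dd\mu$, and $\cP_2=\{\mu\in\cP:M_2(\mu)<\infty\}$. The Wasserstein distances are $W_1$ and $W_2$. For $s\ge0$ let
\[
g(s)=\Big(\frac{m-1}{m}\,s\Big)^{\frac1{m-1}},\qquad G(s)=g(s)^m .
\]
Then $G$ is strictly convex, $G'=g$, and density and pressure are related by $\rho=g(p)$.

For $\overline\rho\in\cP\cap L^1$, equation \eqref{eq:PME} has a solution $\rho\in C([0,\infty);L^1)$ with $\rho(0)=\overline\rho$, which is bounded and continuous for positive times. It conserves mass and satisfies \eqref{eq:AB} in distributions. These solutions obey the comparison principle and the $L^1$ contraction \cite[Chapter 9]{Vazquez}. We shall also use two theorems of Dahlberg and Kenig. A nonnegative distributional solution with $\rho^m\in L^1_{\rm loc}$ is continuous \cite{DK93}, and a nonnegative continuous solution on $(0,T)\times\R^d$ is determined by its initial trace \cite{DK84}.

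\subsection{Heuristics}

The internal energy $\cU(\mu)=\frac1{m-1}\int\mu^m\dd x$ has the dual form
\begin{equation}\label{eq:dual}
\cU(\mu)=\sup_{q\ge0}J_\mu(q),\qquad J_\mu(q)=\int q\dd\mu-\int G(q)\dd x ,
\end{equation}
and the supremum is attained at the pressure of $\mu$. If $\mu$ has atoms the supremum is infinite, because $q$ may have a thin spike on each atom. A lower bound on $\Delta q$ forbids such spikes. By \eqref{eq:AB}, we may impose this bound in \eqref{eq:dual} without changing the maximizer along any solution of \eqref{eq:PME}.

To obtain a stable motion we also bound the full Hessian of $q$ from below. The energy then becomes a supremum of semiconvex functions of the particle positions, with a modulus that does not depend on $N$.

\subsection{Definition of the particle schemes}

For $K>0$ and $0<A\le dK$, let
\[
\cA(K,A)=\Big\{q:\R^d\to[0,\infty)\ :\ q+\tfrac K2|x|^2\text{ is convex},\ \ \Delta q\ge-A,\ \ \textstyle\int G(q)\dd x<\infty\Big\},
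\]
with the Laplacian understood in distributions. This set is convex and contains $0$. It is closed under pointwise maxima and under convolution with probability densities. The subdifferential $\partial q(x)$ of $q\in\cA(K,A)$ is the set of all $\xi\in\R^d$ such that
\begin{equation}\label{eq:subdiff}
q(y)\ge q(x)+\xi\cdot(y-x)-\tfrac K2|y-x|^2\qquad\text{for all }y\in\R^d .
\end{equation}
It is nonempty, compact and convex. It is a singleton exactly where $q$ is differentiable.

Fix $k>0$ and put $K(t)=k/(1+t)$. We consider two choices of $A$:
\[
\text{(NN)}\quad A(t)=dK(t),\qquad\qquad \text{(AB)}\quad A(t)=\min\{dK(t),\kappa/t\}.
\]
For (NN) the bound on the Laplacian is redundant. In both cases let $\cA_t=\cA(K(t),A(t))$, and define the \emph{reconstruction map}
\begin{equation}\label{eq:rec}
\cR_t[\mu]=\operatorname*{argmax}_{q\in\cA_t}J_\mu(q),\qquad\mu\in\cP .
\end{equation}
The maximizer exists and is unique by Proposition \ref{prop:rec} below. Given $x_1(t),\dots,x_N(t)\in\R^d$, set
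\[
\mu^{(N)}(t)=\frac1N\sum_{i=1}^N\delta_{x_i(t)},\qquad p^{(N)}(t)=\cR_t[\mu^{(N)}(t)],\qquad \rho^{(N)}(t)=g\big(p^{(N)}(t)\big).
\]
The particles follow Darcy's law for the reconstructed pressure,
\begin{equation}\label{eq:scheme}
\dot x_i(t)\in-\partial p^{(N)}(t,x_i(t))\qquad\text{for a.e. }t>0,\quad i=1,\dots,N ,
\end{equation}
where the subdifferential is taken in space. Initial positions are arbitrary and may coincide.

\subsection{Statement of the main results}

All statements hold for $d\ge1$, $m>1$, $N\ge1$ and $k>0$.

\begin{theorem}[Discrete Aronson--B\'enilan estimate]\label{thm:AB}
For either scheme and every initial configuration, \eqref{eq:scheme} has a unique Lipschitz solution on $[0,\infty)$. Each $\rho^{(N)}(t)$ is a probability density, and for $t>0$
\begin{equation}\label{eq:dAB}
\Delta p^{(N)}(t)\ge-\frac at,\qquad\text{where }a=\kappa\text{ for {\rm(AB)}, and }a=dk\text{ for {\rm(NN)}.}
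\end{equation}
\end{theorem}

The next result explains the name of the first scheme.

\begin{theorem}[Nearest neighbor structure]\label{thm:nn}
For {\rm(NN)} the trajectories are $C^1$. At each time the particles split into groups $I_1,\dots,I_n$, and
\[
p^{(N)}=\max\{0,Q_1,\dots,Q_n\},\qquad Q_\ell+\tfrac K2|x|^2\text{ affine}.
\]
The convex cell $\Omega_\ell=\{p^{(N)}=Q_\ell>0\}$ contains the particles of $I_\ell$. Under $\rho^{(N)}$ it has the same mass $|I_\ell|/N$ and the same barycenter $c_\ell$ as these particles. For $i\in I_\ell$,
\begin{equation}\label{eq:nn}
\dot x_i=K\,(x_i-c_\ell)-\frac N{|I_\ell|}\sum_{j\ne\ell}n_{\ell j}\int_{\partial\Omega_\ell\cap\partial\Omega_j}\big(\rho^{(N)}\big)^m\dd\mathcal H^{d-1},
\end{equation}
where $n_{\ell j}$ is the outer normal of $\Omega_\ell$ on the common face.
\end{theorem}

A particle that is alone in its cell sits at the barycenter and is pushed only by the adjacent cells. For $d=1$, formula \eqref{eq:nn} then has the form \eqref{eq:1d}, with $R_i$ and $R_{i+1}$ replaced by the values of $\rho^{(N)}$ at the two ends of the cell.

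As in the continuum, \eqref{eq:dAB} controls decay and propagation.

\begin{theorem}[$L^\infty$ decay and speed of propagation]\label{thm:decay}
For either scheme, with $a$ as in \eqref{eq:dAB}, and for all $t>0$,
\[
\|\rho^{(N)}(t)\|_{L^\infty}\le C\Big(\frac at\Big)^{\kappa},\qquad
\max_i|x_i(t)-x_i(0)|\le C\,k^{\frac12}a^{\frac12-\beta}\,t^{\beta}.
\]
For {\rm(AB)} with $m\le2$, the density $\rho^{(N)}(t)$ never exceeds the maximum of the Barenblatt solution of unit mass at time $t$.
\end{theorem}

Our central result is the following.

\begin{theorem}[Optimal error estimate]\label{thm:error}
Let $\rho$ solve \eqref{eq:PME} with datum $\overline\rho\in\cP_2\cap L^1$, and assume that its pressure satisfies
\begin{equation}\label{eq:SC}
p(t,\cdot)+\tfrac{K(t)}2|x|^2\ \text{ is convex for all }t\in[0,T].
\end{equation}
Then for either scheme, every initial configuration and all $t\in[0,T]$,
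\begin{equation}\label{eq:error}
W_2^2\big(\mu^{(N)}(t),\rho(t)\big)+\frac8m\int_0^t\big\|(\rho^{(N)})^{\frac m2}-\rho^{\frac m2}\big\|_{L^2}^2\dd s\le(1+t)^{2k}\,W_2^2\big(\mu^{(N)}(0),\overline\rho\big).
\end{equation}
If $W_2(\mu^{(N)}(0),\overline\rho)\to0$, then also $\rho^{(N)}\to\rho$ in $C([0,T];L^1\cap L^\infty)$.
\end{theorem}

For compactly supported $\overline\rho$ one can place the particles so that $W_2(\mu^{(N)}(0),\overline\rho)$ is $O(N^{-1/d})$ if $d\ge3$, and $O((\log N/N)^{1/2})$ if $d=2$ \cite{Chevallier}. No particle method can beat $N^{-1/d}$, since $N$ balls of radius $c(N\|\rho(t)\|_{L^\infty})^{-1/d}$ contain at most half of the mass. The factor $(1+t)^{2k}$ is attained as well. Indeed, the Barenblatt solution at time $1+t$ satisfies \eqref{eq:SC} with $k=\beta$, and its best $N$-point approximation error grows exactly like $(1+t)^\beta$.

For continuous $p$, hypothesis \eqref{eq:SC} only requires $D^2p\ge-K(t)\,\mathrm{Id}$ in the set $\{p>0\}$, because at all other points $p$ has a minimum. It therefore holds for large $k$ whenever $p$ is $C^2$ up to a compact free boundary. This is the case for a short time for smooth nondegenerate data \cite{DH}, for all times if in addition $\sqrt{p(0)}$ is concave on its support \cite{DHL}, and after a finite time for all bounded data with compact support \cite{KKV}.

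With $k$ fixed, \eqref{eq:SC} is also necessary for the convergence of $\rho^{(N)}$, since limits of functions in $\cA_t$ are semiconvex. It fails when a hole in the support closes and the pressure ceases to be Lipschitz \cite{AG}. To pass such singularities we let $k$ depend on $N$.

\begin{theorem}[Convergence for general data]\label{thm:conv}
Let $T>0$, and let $\rho$ solve \eqref{eq:PME} with datum $\overline\rho$.
\begin{enumerate}
\item[(a)] Let $\overline\rho\in\cP_2\cap L^m$, and run {\rm(NN)} with parameters $k_N\to\infty$ such that
\[
(1+T)^{k_N}\,W_2\big(\mu^{(N)}(0),\overline\rho\big)\to0 .
\]
Then $\sup_{t\le T}W_1(\mu^{(N)}(t),\rho(t))\to0$, and $\rho^{(N)}\to\rho$ in $(L^1\cap L^m)((0,T)\times\R^d)$.
\item[(b)] Let $\overline\rho\in\cP\cap L^1$. For either scheme there are parameters $k_N$ and initial configurations such that $\rho^{(N)}\to\rho$ in $C([0,T];L^1)$.
\end{enumerate}
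\end{theorem}

Part (a) applies to every sampling that converges in $W_2$, provided $k_N$ grows slowly enough. In part (b), the scheme (AB) satisfies the sharp inequality \eqref{eq:AB} and the $L^\infty$ bound uniformly along the whole sequence. Whether (a) also holds for (AB) is left open.

\section{Well posedness of the schemes and proof of Theorem \ref{thm:AB}}\label{sec:wp}

\begin{lemma}\label{lem:class}
Let $q\in\cA(K,A)$ and $M=\sup q$. Then
\[
M^{\frac m{m-1}+\frac d2}\le CK^{\frac d2}\int G(q)\dd x,\qquad\text{and}\qquad|\xi|^2\le2KM\quad\text{for all }x\text{ and }\xi\in\partial q(x).
\]
\end{lemma}

\begin{proof}
Let $\xi\in\partial q(x)$. By \eqref{eq:subdiff}, $q\ge q(x)/2$ on the half ball $\{|y-x|^2\le q(x)/K,\ \xi\cdot(y-x)\ge0\}$. Integrating $G(q)$ over it gives the first bound. The choice $y=x+\xi/K$ in \eqref{eq:subdiff} gives the second.
\end{proof}

\begin{proposition}\label{prop:rec}
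For $\mu\in\cP$ and $t\ge0$, problem \eqref{eq:rec} has a unique solution $p$. Let $\rho=g(p)$.
\begin{enumerate}
\item[(i)] Both $\sup p$ and the Lipschitz constant of $p$ are bounded by a constant $L=L(d,m,k)$.
\item[(ii)] For every $q\in\cA_t$,
\begin{equation}\label{eq:VI}
\int(q-p)\dd\mu\le\int(q-p)\rho\dd x .
\end{equation}
\item[(iii)] $\int\rho\dd x=1$, and $p>0$ holds $\mu$-almost everywhere.
\item[(iv)] If $\mu=g(q)$ for some $q\in\cA_t$, then $p=q$.
\item[(v)] Let $\mu_n\to\mu$ narrowly, $t_n\to t$, and $p_n=\cR_{t_n}[\mu_n]$. Then $g(p_n)\to\rho$ in $L^1\cap L^\infty$, and $\nabla p_n\to\nabla p$ a.e. If $x_n\to x$, $\xi_n\in\partial p_n(x_n)$ and $\xi_n\to\xi$, then $\xi\in\partial p(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:class}, $J_\mu(q)\le M-ck^{-d/2}M^{\frac m{m-1}+\frac d2}$ with $M=\sup q$. Hence all $q\in\cA_t$ with $J_\mu(q)\ge J_\mu(0)=0$ are uniformly bounded and uniformly Lipschitz. A maximizing sequence has a locally uniform limit point, and by Fatou's lemma this is a maximizer in $\cA_t$. It is unique because $G$ is strictly convex. This also proves (i).

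Differentiating $s\mapsto J_\mu(p+s(q-p))$ at $s=0^+$ gives (ii). Statement (iv) follows from the pointwise inequality $r\,g(q)-G(r)\le q\,g(q)-G(q)$ for $r\ge0$.

To prove (iii), first take $q=(p-s)_+$ in \eqref{eq:VI}. This gives $\int\min\{p,s\}\rho\dd x\le s\,\mu(\{p>0\})$. Dividing by $s$ and letting $s\searrow0$, we find $\int\rho\dd x\le\mu(\{p>0\})\le1$. Next take
\[
q=\Big(b-\frac{A(t)}{2d}\operatorname{dist}(x,B_R)^2\Big)_+,\qquad b,R>0 .
\]
This function belongs to $\cA_t$, since the Hessian of the squared distance to a ball is at most $2\,\mathrm{Id}$. Now \eqref{eq:VI} gives $b\,\mu(B_R)-L\le b\int\rho\dd x$. Letting $b\to\infty$ and $R\to\infty$ yields $\int\rho\dd x\ge1$.

For (v), let $p_*$ be a locally uniform limit of a subsequence of $(p_n)$. Then $p_*\in\cA_t$. For $0<\theta<1$ we have $\theta p\in\cA_{t_n}$ when $n$ is large. By tightness and Fatou's lemma,
\[
J_\mu(p_*)\ge\limsup_nJ_{\mu_n}(p_n)\ge\lim_nJ_{\mu_n}(\theta p)=J_\mu(\theta p).
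\]
Letting $\theta\nearrow1$ shows that $p_*=p$. Thus $p_n\to p$ locally uniformly. By (iii) and Scheff\'e's lemma, $g(p_n)\to\rho$ in $L^1$. The convergence is also uniform, because the $g(p_n)$ have a common modulus of continuity. Passing to the limit in \eqref{eq:subdiff} gives the claim on subgradients, and with it $\nabla p_n\to\nabla p$ a.e.
\end{proof}

The following inequality is the key to all our estimates. It holds for arbitrary couplings, and it does not distinguish between atomic and diffuse measures.

\begin{lemma}\label{lem:mono}
Let $X,Y$ be random vectors with laws $\mu,\nu$ and $\E|X-Y|^2<\infty$. Let $p=\cR_t[\mu]$ and $q=\cR_t[\nu]$. If $\xi\in\partial p(X)$ and $\zeta\in\partial q(Y)$ almost surely, then
\[
\E\big[(\xi-\zeta)\cdot(X-Y)\big]\ge\frac4m\big\|g(p)^{\frac m2}-g(q)^{\frac m2}\big\|_{L^2}^2-K(t)\,\E|X-Y|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:subdiff},
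\[
\xi\cdot(X-Y)\ge p(X)-p(Y)-\tfrac K2|X-Y|^2,\qquad\zeta\cdot(Y-X)\ge q(Y)-q(X)-\tfrac K2|X-Y|^2 .
\]
Adding and taking expectations gives
\[
\E\big[(\xi-\zeta)\cdot(X-Y)\big]\ge\int(p-q)\dd(\mu-\nu)-K\,\E|X-Y|^2 .
\]
We apply \eqref{eq:VI} for $\mu$ with competitor $q$, and for $\nu$ with competitor $p$. The sum of the two inequalities is
\[
\int(p-q)\dd(\mu-\nu)\ge\int(p-q)\big(g(p)-g(q)\big)\dd x .
\]
It remains to note that, for $u,v\ge0$,
\[
\frac m{m-1}\big(u^{m-1}-v^{m-1}\big)(u-v)\ge\frac4m\big(u^{\frac m2}-v^{\frac m2}\big)^2 ,
\]
which is the Cauchy--Schwarz inequality for $\int_v^us^{m/2-1}\dd s$.
\end{proof}

We call a random curve $X(t)$ with law $\mu(t)$ a \emph{Lagrangian solution} if, almost surely, it is absolutely continuous and
\[
\dot X(t)\in-\partial\big(\cR_t[\mu(t)]\big)(X(t))\qquad\text{for a.e. }t .
\]
Its paths are then $L$-Lipschitz. A solution of \eqref{eq:scheme} gives the Lagrangian solution $X(t)=x_I(t)$, where $I$ is uniformly distributed on $\{1,\dots,N\}$.

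\begin{proposition}[Stability]\label{prop:stab}
Let $X,Y$ be Lagrangian solutions of the same scheme on a common probability space, with $\E|X(0)-Y(0)|^2<\infty$. Let $\rho,\sigma$ be their reconstructed densities. Then
\begin{equation}\label{eq:stab}
\E|X(t)-Y(t)|^2+\frac8m\int_0^t\big\|\rho^{\frac m2}-\sigma^{\frac m2}\big\|_{L^2}^2\dd s\le(1+t)^{2k}\,\E|X(0)-Y(0)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The function $e(t)=\E|X(t)-Y(t)|^2$ is locally Lipschitz. By Lemma \ref{lem:mono},
\[
e'(t)+\frac8m\big\|\rho^{\frac m2}-\sigma^{\frac m2}\big\|_{L^2}^2\le\frac{2k}{1+t}\,e(t)\qquad\text{for a.e. }t .
\]
Multiply by $(1+t)^{-2k}$ and integrate.
\end{proof}

By the gluing lemma, two Lagrangian solutions with initial laws in $\cP_2$ can be realized on one space in such a way that $\E|X(0)-Y(0)|^2$ is the squared $W_2$ distance of these laws. In particular, \eqref{eq:stab} compares systems with different numbers of particles.

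\begin{proof}[Proof of Theorem \ref{thm:AB}]
The right-hand side of \eqref{eq:scheme} is a set-valued function of $(t,x_1,\dots,x_N)$ with nonempty compact convex values. By Proposition \ref{prop:rec} it is bounded and has a closed graph. Such a differential inclusion has a global Lipschitz solution \cite[Chapter 2, Section 1]{AC}. Uniqueness follows from \eqref{eq:stab}, using the same index $I$ for both solutions. The mass of $\rho^{(N)}$ is one by Proposition \ref{prop:rec}(iii). Finally, \eqref{eq:dAB} holds because $p^{(N)}(t)\in\cA_t$ and $A(t)\le a/t$.
\end{proof}

\section{The nearest neighbor structure}\label{sec:nn}

\begin{proof}[Proof of Theorem \ref{thm:nn}]
Fix a time, and write $p,\rho,\mu$ for the discrete quantities. Choose any $\xi_i\in\partial p(x_i)$ and set
\[
q_i(y)=p(x_i)+\xi_i\cdot(y-x_i)-\tfrac K2|y-x_i|^2 .
\]
The function $\max\{0,q_1,\dots,q_N\}$ lies in $\cA_t$. It is at most $p$, and it equals $p$ at the particles. So it does not decrease $J_\mu$, and by uniqueness it is $p$.

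Let $Q_1,\dots,Q_n$ be the distinct functions among the $q_i$, and let $I_\ell=\{i:q_i=Q_\ell\}$. Each $\Omega_\ell$ is the intersection of a ball with a convex polyhedron, and two different cells meet at most in a hyperplane. Since $p(x_i)>0$, we have $x_i\in\Omega_\ell$ for $i\in I_\ell$.

Let $\phi$ be convex and Lipschitz on $\R^d$, and let $s>0$. Replacing $Q_\ell$ by $Q_\ell+s\phi$ in the maximum produces a compactly supported $p_s\in\cA_t$. We have $p_s(x_i)\ge p(x_i)+s\phi(x_i)$ for $i\in I_\ell$, and $p_s(x_i)\ge p(x_i)$ for all other $i$. By dominated convergence,
\[
\int G(p_s)\dd x=\int G(p)\dd x+s\int_{\Omega_\ell}\phi\rho\dd x+o(s).
\]
Hence $J_\mu(p_s)\le J_\mu(p)$ implies
\begin{equation}\label{eq:order}
\frac1N\sum_{i\in I_\ell}\phi(x_i)\le\int_{\Omega_\ell}\phi\rho\dd x .
\end{equation}
Taking $\phi$ affine, with both signs, we see that masses and barycenters agree. In particular $|\Omega_\ell|>0$.

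Suppose that $\partial p(x_i)$ contains two different points, and choose their midpoint as $\xi_i$. Then $q_i<p$ outside a hyperplane, so the corresponding cell is a null set, a contradiction. Thus $p$ is differentiable at the particles. By Proposition \ref{prop:rec}(v), the right-hand side of \eqref{eq:scheme} is then a continuous function, and solutions are $C^1$.

For $i\in I_\ell$ we have $\dot x_i=-\nabla Q_\ell(x_i)=K(x_i-c_\ell)-\nabla Q_\ell(c_\ell)$. Since $\nabla Q_\ell$ is affine,
\[
\frac{|I_\ell|}N\nabla Q_\ell(c_\ell)=\int_{\Omega_\ell}\rho\nabla p\dd x=\int_{\Omega_\ell}\nabla\rho^m\dd x .
\]
The density vanishes on the spherical part of $\partial\Omega_\ell$, so the divergence theorem gives \eqref{eq:nn}.
\end{proof}

The proof shows that, for (NN), problem \eqref{eq:rec} amounts to maximizing the concave function $\frac1N\sum_iq_i(x_i)-\int G(\max\{0,q_1,\dots,q_N\})\dd x$ of the $(d+1)N$ coefficients of the paraboloids $q_i$.

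\section{Uniform $L^\infty$ decay and growth of the support}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $p=p^{(N)}(t)$, $A=A(t)$ and $M=\sup p$. As $p+\frac A{2d}|y-x|^2$ is subharmonic in $y$,
\begin{equation}\label{eq:mean}
\frac1{|\partial B_r|}\int_{\partial B_r(x)}p\dd\mathcal H^{d-1}\ge p(x)-\frac{A}{2d}r^2\qquad\text{for all }x\text{ and }r>0 .
\end{equation}
Choose $x$ with $p(x)\ge\frac34M$, and let $R^2=M/(2A)$. By \eqref{eq:mean}, the mean of $p$ over $B_R(x)$ is at least $M/2$. Since $p\le M$, we have $p\ge M/4$ on at least a quarter of this ball. The total mass is one, so $g(M)(M/A)^{d/2}\le C$. Equivalently,
\begin{equation}\label{eq:M}
g(M)\le CA^{\kappa},\qquad M\le CA^{1-2\beta}.
\end{equation}
With $A\le a/t$ this is the decay estimate. By Lemma \ref{lem:class},
\[
|\dot x_i|^2\le2K(t)M\le Ck\,a^{1-2\beta}t^{-2+2\beta},
\]
and integration in time bounds the displacement.

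If $m\le2$, then $g$ is convex. For (AB), Jensen's inequality on spheres and \eqref{eq:mean} give
\[
1\ge\int g\Big(\Big(p(x)-\frac{\beta|y|^2}{2t}\Big)_+\Big)\dd y\qquad\text{for every }x .
\]
The Barenblatt pressure is $(h(t)-\beta|y|^2/(2t))_+$, where $h(t)$ is fixed by the condition of unit mass. Therefore $p(x)\le h(t)$.
\end{proof}

\section{The error estimate}\label{sec:error}

\begin{proof}[Proof of Theorem \ref{thm:error}]
The half ball argument of Lemma \ref{lem:class}, applied to $\int g(p)\dd x=1$, shows that $p(t)$ is bounded. Hence $\int G(p(t))\dd x<\infty$. By \eqref{eq:SC} and \eqref{eq:AB}, $p(t)\in\cA_t$ for both schemes. Proposition \ref{prop:rec}(iv) now gives
\begin{equation}\label{eq:exact}
\cR_t[\rho(t)]=p(t)\qquad\text{for }t\in[0,T].
\end{equation}
In particular $p(t)$ is $L$-Lipschitz, $\nabla\rho^m=\rho\nabla p$, and $\rho$ solves the continuity equation with the bounded velocity $-\nabla p$.

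By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous curve $Y(t)$ with law $\rho(t)$ and $\dot Y=-\nabla p(t,Y)$ for a.e.\ $t$. Since $\rho(t)$ is absolutely continuous, $p(t)$ is almost surely differentiable at $Y(t)$. Together with \eqref{eq:exact}, this means that $Y$ is a Lagrangian solution with reconstructed density $\rho$. Couple it with $X(t)=x_I(t)$, optimally at time zero. Then \eqref{eq:stab} implies \eqref{eq:error}.

Now assume that the initial error tends to zero, and let $t_N\to t$ in $[0,T]$. Both $\mu^{(N)}(t_N)$ and $\rho(t_N)$ converge narrowly to $\rho(t)$. By Proposition \ref{prop:rec}(v) and \eqref{eq:exact}, both $\rho^{(N)}(t_N)$ and $\rho(t_N)$ converge to $\rho(t)$ in $L^1\cap L^\infty$. This proves the last claim.
\end{proof}

The proof gives slightly more than was stated: the particle paths converge in mean square to the trajectories of the exact flow, at the same rate.

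\section{Convergence of the schemes}\label{sec:convergence}

In the first three subsections we work with (NN) and prove Theorem \ref{thm:conv}(a). Since \eqref{eq:exact} may now fail, we need estimates that are uniform in $k$.

\subsection{Energy and entropy estimates}

Let $F(t)=J_{\mu^{(N)}(t)}(p^{(N)}(t))$ be the discrete energy.

\begin{lemma}\label{lem:energy}
For all $t\ge0$,
\[
\cU(\rho^{(N)}(t))+\int_0^t\frac1N\sum_i|\dot x_i|^2\dd s\le F(0)\le\cU(\overline\rho)+L\,W_1(\mu^{(N)}(0),\overline\rho).
\]
\end{lemma}

\begin{proof}
The function $F$ is continuous by Proposition \ref{prop:rec}(v). For $h>0$ we have $p(t+h)\in\cA_t$. Writing $\delta_i=x_i(t+h)-x_i(t)$ and using \eqref{eq:subdiff},
\begin{align*}
F(t+h)-F(t)&\le\frac1N\sum_i\big[p(t+h,x_i(t+h))-p(t+h,x_i(t))\big]\\
&\le\frac1N\sum_i\Big[-\dot x_i(t+h)\cdot\delta_i+\frac k2|\delta_i|^2\Big].
\end{align*}
So the upper right derivative of $F$ is at most $-\frac1N\sum_i|\dot x_i|^2$, which is continuous in $t$. Moreover, \eqref{eq:VI} with $q=0$ gives $F\ge\int(p\rho-G(p))\dd x=\cU(\rho)$. This proves the first inequality. The second follows from $J_{\overline\rho}(p(0))\le\cU(\overline\rho)$ and the Lipschitz bound on $p(0)$.
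\end{proof}

For $\mu\in\cP$ and $p=\cR_t[\mu]$ define
\[
\cI_t[\mu]=\int\frac{g(p)\,|\nabla p|^2}{1+p}\dd x .
\]
By Proposition \ref{prop:rec}, for fixed $k$ this quantity is bounded, and continuous in $(t,\mu)$.

\begin{proposition}\label{prop:entropy}
Let $\overline\rho\in\cP_2\cap L^m$. Fix $k$ and $T$, and let $W_2(\mu^{(N)}(0),\overline\rho)\to0$. Then
\[
\limsup_{N\to\infty}\int_0^T\cI_t[\mu^{(N)}(t)]\dd t\le H:=(m-1)\big[(1+2\pi T)\,\cU(\overline\rho)+2\pi M_2(\overline\rho)\big].
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:stab}, $\mu^{(N)}$ converges in $C([0,T];\cP_2)$ to a curve $\mu$. Lemma \ref{lem:energy} gives $M_2(\mu(T))\le2M_2(\overline\rho)+2T\cU(\overline\rho)$. By dominated convergence, it suffices to show that $\int_0^T\cI_t[\mu(t)]\dd t\le H$. Empirical measures have infinite entropy, so we approximate $\mu$ a second time, by densities.

\medskip\noindent\textbf{Step 1: a diffuse approximation.}
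Let $\eta$ be a smooth even probability density supported in $B_\delta$, with $\delta\le1$. Let $\tau=T/n\le1$ and $t_j=j\tau$. Let $Y(0)$ have law $\overline\rho$. Given $Y(t_j)$ with law $\nu_j$, define for $t\in[t_j,t_{j+1})$
\[
\sigma(t)=\eta*\nu_j,\qquad q(t)=\cR_t[\sigma(t)],\qquad\dot Y(t)=-\nabla(\eta*q(t))\big(Y(t_j)\big).
\]
Couple $X(t)=x_I(t)$ with $Y$, optimally at time zero. Let $Z$ have law $\eta$ and be independent of $(I,Y(0))$. Then $\widetilde Y(t)=Y(t_j)+Z$ has law $\sigma(t)$ and satisfies $|\widetilde Y-Y|\le\delta+L\tau$. Moreover, $\dot Y$ is the conditional expectation of $-\nabla q(t,\widetilde Y)$ given $(I,Y(0))$. Lemma \ref{lem:mono}, applied to $X$ and $\widetilde Y$, yields
\[
\frac12\frac{\mathrm d}{\mathrm dt}\E|X-Y|^2=-\E\big[\big(-\dot X-\nabla q(t,\widetilde Y)\big)\cdot(X-Y)\big]\le k\,\E|X-\widetilde Y|^2+2L(\delta+L\tau).
\]
We apply Gronwall's lemma and let $N\to\infty$. This gives
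\begin{equation}\label{eq:close}
\sup_{t<T}W_2^2(\mu(t),\sigma(t))+W_2^2(\mu(T),\nu_n)\le C_{k,T}\,(\delta+\tau).
\end{equation}

\medskip\noindent\textbf{Step 2: sign of the mean divergence.}
Fix $t\in[t_j,t_{j+1})$, and let $q^s=e^{s\Delta}q(t)$ be the heat flow of $q=q(t)$. Since $q^s\in\cA_t$, we have $J_{\sigma(t)}(q^s)\le J_{\sigma(t)}(q)$. That is,
\[
\int\eta*(q^s-q)\dd\nu_j\le\int\big(G(q^s)-G(q)\big)\dd x=-\int_0^s\!\!\int g'(q^r)|\nabla q^r|^2\dd x\dd r .
\]
Divide by $s$ and let $s\searrow0$. On the left, $\eta*q$ is smooth with bounded derivatives. On the right, we use $(m-1)g'(z)=g(z)/z\ge g(z)/(1+z)$, the a.e.\ convergence $\nabla q^r\to\nabla q$, and Fatou's lemma. The result is
\begin{equation}\label{eq:div}
\int\Delta(\eta*q(t))\dd\nu_j\le-\frac1{m-1}\,\cI_t[\sigma(t)].
\end{equation}

\medskip\noindent\textbf{Step 3: entropy balance.}
Let $\Ent(\nu)=\int\nu\log\nu\dd x$. The measure $\nu_{j+1}$ is the image of $\nu_j$ under a map with Jacobian matrix $\mathrm{Id}-B_j$, where
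\[
B_j=\int_{t_j}^{t_{j+1}}D^2(\eta*q(t))\dd t,\qquad\|B_j\|\le C_{k,\eta}\,\tau .
\]
For small $\tau$ this map is a diffeomorphism, and $-\log\det(\mathrm{Id}-B_j)\le\operatorname{tr}B_j+d\|B_j\|^2$. A change of variables and \eqref{eq:div} give
\[
\Ent(\nu_{j+1})\le\Ent(\nu_j)-\frac1{m-1}\int_{t_j}^{t_{j+1}}\cI_t[\sigma(t)]\dd t+dC_{k,\eta}^2\tau^2 .
\]
We sum over $j$. We have $\Ent(\overline\rho)\le\cU(\overline\rho)$, and comparison with the Gaussian $e^{-\pi|x|^2}$ gives $\Ent(\nu_n)\ge-\pi M_2(\nu_n)$. Hence
\[
\frac1{m-1}\int_0^T\cI_t[\sigma(t)]\dd t\le\cU(\overline\rho)+\pi M_2(\nu_n)+dC_{k,\eta}^2T\tau .
\]
Now let $\delta\to0$, with $\tau\to0$ so fast that the last term vanishes. By \eqref{eq:close} and the continuity of $\cI_t$, we obtain $\int_0^T\cI_t[\mu(t)]\dd t\le H$.
\end{proof}

\subsection{Compactness in $L^1$ and $L^m$}

The discrepancy between the particles and their reconstruction is measured by
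\[
\Theta(t)=M_2(\rho^{(N)}(t))-M_2(\mu^{(N)}(t)).
\]

\begin{lemma}\label{lem:defect}
Let $k\ge1$, $t\le T$ and $\varphi\in C_c^\infty(\R^d)$. With constants $C_T$ depending only on $d$, $m$ and $T$,
\begin{gather}
0\le k\,\Theta\le C_T\,k^{-2\beta}\,\cI_t[\mu^{(N)}],\label{eq:theta}\\
\Big|\int\varphi\dd\big(\rho^{(N)}-\mu^{(N)}\big)\Big|\le C\|\varphi\|_{C^2}\,\Theta,\label{eq:rhomu}\\
\Big|\frac{\mathrm d}{\mathrm dt}\int\varphi\dd\mu^{(N)}-\int\big(\rho^{(N)}\big)^m\Delta\varphi\dd x\Big|\le C_T\|\varphi\|_{C^3}\,k\,\Theta .\label{eq:weak}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Lambda_\ell(f)=\int_{\Omega_\ell}f\rho\dd x-\frac1N\sum_{i\in I_\ell}f(x_i)$ and $\Theta_\ell=\Lambda_\ell(|x|^2)$, so that $\Theta=\sum_\ell\Theta_\ell$. A smooth function that is convex on $\overline\Omega_\ell$ has a convex Lipschitz extension to $\R^d$, namely the supremum of its tangent planes. So by \eqref{eq:order}, $\Lambda_\ell$ is nonnegative on such functions. Applying this to $\frac b2|x|^2\pm f$ gives
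\begin{equation}\label{eq:cell}
|\Lambda_\ell(f)|\le\tfrac b2\,\Theta_\ell\qquad\text{whenever }\|D^2f\|\le b\text{ on }\Omega_\ell .
\end{equation}
This proves $\Theta\ge0$ and \eqref{eq:rhomu}.

Let $M=\sup p$. By \eqref{eq:M}, $M\le Ck^{1-2\beta}$. Since $|\nabla Q_\ell|^2-K^2|x|^2$ is affine,
\[
K^2\Theta=\sum_\ell\Lambda_\ell\big(|\nabla Q_\ell|^2\big)\le\int\rho|\nabla p|^2\dd x\le(1+M)\,\cI_t[\mu].
\]
As $K\ge k/(1+T)$, this gives \eqref{eq:theta}.

Finally, take $f_\ell=\nabla\varphi\cdot\nabla Q_\ell$. The left-hand side of \eqref{eq:weak} equals $|\sum_\ell\Lambda_\ell(f_\ell)|$. On $\Omega_\ell$ we have $|\nabla Q_\ell|\le\sqrt{2KM}\le Ck$, and therefore $\|D^2f_\ell\|\le Ck\|\varphi\|_{C^3}$. Now use \eqref{eq:cell}.
\end{proof}

Let $k_N$ be as in Theorem \ref{thm:conv}(a). For each $N$ we choose an auxiliary solution $(\tilde\mu_N,\tilde\rho_N,\tilde p_N)$ of (NN), with the same parameter $k_N$ but with so many particles that
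\begin{equation}\label{eq:aux}
(1+T)^{k_N}W_2(\tilde\mu_N(0),\overline\rho)\le\frac1N,\qquad\tilde F_N(0)\le\cU(\overline\rho)+1,\qquad\int_0^T\cI_t[\tilde\mu_N(t)]\dd t\le H+1 .
\end{equation}
This is possible by Lemma \ref{lem:energy} and Proposition \ref{prop:entropy}. By \eqref{eq:theta}, the corresponding discrepancies satisfy
\begin{equation}\label{eq:thetazero}
k_N\int_0^T\tilde\Theta_N\dd t\to0 .
\end{equation}

\begin{lemma}\label{lem:compact}
Every subsequence has a further subsequence along which $\tilde\mu_N$ converges to a curve $\rho_*$ uniformly in $W_1$, and $\tilde\rho_N\to\rho_*$ in $L^m((0,T)\times\R^d)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:energy}, the curves $\tilde\mu_N$ are uniformly $\frac12$-H\"older in $W_2$ and have bounded second moments. The Arzel\`a--Ascoli theorem gives the first claim. By the Cauchy--Schwarz inequality,
\[
\int|\nabla\tilde\rho_N^m|\dd x=\int\tilde\rho_N|\nabla\tilde p_N|\dd x\le\cI_t[\tilde\mu_N]^{\frac12}\big(1+m\,\cU(\tilde\rho_N)\big)^{\frac12},
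\]
and the time integral of the right-hand side is bounded by \eqref{eq:aux}. Let $\eta$ be a mollifier supported in $B_\delta$. Since $|u-v|^m\le|u^m-v^m|$ for $u,v\ge0$, we get
\begin{equation}\label{eq:moll}
\int_0^T\|\tilde\rho_N-\eta*\tilde\rho_N\|_{L^m}^m\dd t\le\delta\int_0^T\!\!\int|\nabla\tilde\rho_N^m|\dd x\dd t\le C'\delta ,
\end{equation}
with $C'$ independent of $N$ and $\delta$.

For fixed $\eta$, the function $\eta*(\tilde\rho_N-\rho_*)(t)$ has $L^1$ norm at most $2$. By \eqref{eq:rhomu}, its $L^\infty$ norm is at most $C_\eta\min\{1,\tilde\Theta_N+W_1(\tilde\mu_N,\rho_*)\}$. By \eqref{eq:thetazero}, it therefore tends to zero in $L^m((0,T)\times\R^d)$. Together with \eqref{eq:moll}, this shows that $(\tilde\rho_N)$ is a Cauchy sequence in that space, with limit $\rho_*$.
\end{proof}

\subsection{Limit equation}

\begin{proof}[Proof of Theorem \ref{thm:conv}(a)]
By \eqref{eq:weak}, \eqref{eq:thetazero} and Lemma \ref{lem:compact}, every limit $\rho_*$ satisfies
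\[
\int\varphi\dd\rho_*(t)-\int\varphi\,\overline\rho\dd x=\int_0^t\!\!\int\rho_*^m\,\Delta\varphi\dd x\dd s\qquad\text{for all }\varphi\in C_c^\infty(\R^d),\ t\in[0,T].
\]
So $\rho_*$ is a nonnegative distributional solution with $\rho_*^m\in L^1$ and initial trace $\overline\rho$. By \cite{DK93,DK84}, $\rho_*=\rho$. Hence the whole auxiliary sequence converges to $\rho$.

We return to the given solutions. By Proposition \ref{prop:stab}, \eqref{eq:aux} and the assumption on $k_N$,
\[
\sup_{t\le T}W_2\big(\mu^{(N)}(t),\tilde\mu_N(t)\big)\to0,\qquad\int_0^T\big\|(\rho^{(N)})^{\frac m2}-\tilde\rho_N^{\frac m2}\big\|_{L^2}^2\dd t\to0 .
\]
Thus $\mu^{(N)}\to\rho$ uniformly in $W_1$. The map $u\mapsto u^{m/2}$ is a homeomorphism between the nonnegative cones of $L^m$ and $L^2$, so $\rho^{(N)}\to\rho$ in $L^m$. All these densities have the same total mass, and Scheff\'e's lemma gives convergence in $L^1$.
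\end{proof}

\subsection{Integrable data}

\begin{proof}[Proof of Theorem \ref{thm:conv}(b)]
The data of Lemma \ref{lem:positive} below belong to $\cP_2$ and are dense in $\cP\cap L^1$. Choose such data $\overline\rho_j$ with $\|\overline\rho_j-\overline\rho\|_{L^1}\le1/j$. The corresponding solutions $\rho_j$ satisfy \eqref{eq:SC} for some parameter $k(j)$. By Theorem \ref{thm:error}, there is an increasing sequence $(N_j)$ such that, for every $N\ge N_j$, some initial configuration gives
\[
\sup_{t\le T}\|\rho^{(N)}(t)-\rho_j(t)\|_{L^1}\le\frac1j
\]
for the scheme with parameter $k(j)$. For $N_j\le N<N_{j+1}$, use this configuration and $k_N=k(j)$. The $L^1$ contraction for \eqref{eq:PME} then gives $\sup_{t\le T}\|\rho^{(N)}(t)-\rho(t)\|_{L^1}\le2/j$.
\end{proof}

\appendix

\section{A technical lemma}

\begin{lemma}\label{lem:positive}
Let $w(x)=(1+|x|^2)^{-(d+3)/2}$. Let $\overline\rho=\varphi+\epsilon w$ be a probability density, with $\epsilon>0$ and $0\le\varphi\in C_c^\infty(\R^d)$. Then the pressure of the solution to \eqref{eq:PME} has bounded Hessian on $[0,T]\times\R^d$, for every $T>0$.
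\end{lemma}

\begin{proof}
Every derivative of $w$ is bounded by a multiple of $w$, and $|\Delta w^m|\le C_0w^m$. Let $B=\|\overline\rho\|_{L^\infty}$ and $\lambda=C_0B^{m-1}$, and choose $b$ with $\overline\rho\le bw$. Then $\epsilon e^{-\lambda t}w$ is a subsolution and $\min\{B,be^{\lambda t}w\}$ is a supersolution of \eqref{eq:PME}. By comparison, $\rho/w$ lies between two positive constants on $[0,T]\times\R^d$.

Fix $x_0\in\R^d$, put $\theta=w(x_0)\le1$, and consider
\[
u(s,y)=\theta^{-1}\rho(\theta^{1-m}s,\,x_0+y),\qquad|y|<2,\quad0\le s\le\theta^{m-1}T .
\]
This function solves \eqref{eq:PME}. Uniformly in $x_0$, it takes values in a compact subset of $(0,\infty)$, and its initial datum is bounded in $C^4(B_2)$. The equation is thus uniformly parabolic. The estimates of \cite[Chapters IV and V]{LSU}, interior in space and valid up to the initial time, bound $\nabla u$ and $D^2u$ for $|y|\le1$, independently of $x_0$. Hence $|D^2p(t,x_0)|\le C'\theta^{m-1}\le C'$, with $C'$ independent of $x_0$ and of $t\le T$.
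\end{proof}

\end{document}
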